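\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lb}{\underline L}
\newcommand{\chib}{\underline\chi}
\newcommand{\jy}{\langle y\rangle}

\begin{document}
\title{Negative Energy and the Lifespan of Null Infinity}
\author{Claude}
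\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a blow-up theorem for spacetimes of negative energy. Suppose that a globally hyperbolic spacetime satisfies the null energy condition and contains an asymptotically flat outgoing null cone whose Bondi energy-momentum has $E<|P|$. Then future null infinity ends within a finite retarded time, which is bounded in terms of the cone alone. The theorem holds in all dimensions $n\ge3$, allows compact toroidal directions, and requires no regularity of the interior at late times and no past null infinity. The case $E=|P|>0$ has the same conclusion if the cone has an asymptotic expansion and the dominant energy condition holds along it. For a Schwarzschild cone of negative mass starting at radius $r_0$, the lifespan is at most $2r_0$, and the constant is optimal. This applies to vacuum Kaluza--Klein bubbles with no symmetry in the interior.
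\end{abstract}
\maketitle

\section{Introduction}

The positive mass theorem is regarded as the reason for the stability of Minkowski space. In many theories it is false, and one expects negative energy to make the vacuum decay. The following theorem confirms that expectation. A \emph{cone} $\cC$ is the far part of an outgoing light cone, with cross-sections $S^{n-1}\times\mathbb T^k$, $k\ge0$. Its \emph{lifespan} $T(\cC)$ is the retarded time for which future null infinity continues to exist after $\cC$. Section~\ref{s:prelim} contains the definitions.

\begin{Theorem}\label{t:main}
Let $n\ge3$. Let $(N,g)$ be a globally hyperbolic spacetime satisfying the null energy condition, and let $\cC\subset N$ be an asymptotically flat cone with Bondi energy-momentum $(E,P)$. If $E<|P|$, then $T(\cC)\le T_0$, where $T_0<\infty$ depends only on the geometry of $\cC$.
\end{Theorem}

The bound does not depend on the matter model or on the topology of the interior. The spacetime may contain black holes and singularities. We also treat the case of equality.

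\begin{Theorem}\label{t:equality}
Let $(N,g)$ and $\cC$ be as in Theorem~\ref{t:main}. Assume further that $\cC$ has an asymptotic expansion and that the dominant energy condition holds along $\cC$. If $E=|P|>0$, then $T(\cC)\le T_0$, where $T_0<\infty$ depends only on the geometry of $\cC$.
\end{Theorem}

Weak cosmic censorship, in the form that future null infinity is complete, asserts that $T(\cC)=\infty$. It therefore forces the positivity of the Bondi mass.

\begin{Corollary}\label{c:pmt}
If $T(\cC)=\infty$ in the setting of Theorem~\ref{t:main}, then $E\ge|P|$. In the setting of Theorem~\ref{t:equality}, if also $E=|P|$, then $E=|P|=0$.
\end{Corollary}

For Schwarzschild cones we obtain an explicit bound, with an arbitrary compact factor.

\begin{Theorem}\label{t:sharp}
Let $(N,g)$ be globally hyperbolic and satisfy the null energy condition. Let $X$ be a closed Riemannian manifold, possibly a point, and let $\cC=\{u=0,\ r\ge r_0\}$ be a cone on one side of which
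\begin{equation}\label{e:schw}
g=-\big(1-2Mr^{2-n}\big)du^2-2\,du\,dr+r^2\sigma+g_X,\qquad M<0,
\end{equation}
where $\sigma$ is the round metric on $S^{n-1}$. Then $T(\cC)\le 2r_0$. The constant $2$ cannot be lowered.
\end{Theorem}

\begin{Corollary}\label{c:vacuum}
For each $n\ge3$, there are complete vacuum initial data on $\R^2\times S^{n-1}$ which, outside a compact set, are the product of a circle and a Schwarzschild slice of negative mass. Consider the maximal globally hyperbolic development of these data, or of any other vacuum data with such an end. Then the outgoing cone from any radius $r_0$ in that end has lifespan at most $2r_0$.
\end{Corollary}

Let us recall the earlier work. Under the dominant energy condition, the inequality $E\ge|P|$ for the ADM energy-momentum is due to Schoen--Yau \cite{SY79,SY81}, Witten \cite{W81}, and Eichmair--Huang--Lee--Schoen \cite{EHLS}; see \cite{BW,HKLZ} for all dimensions. That $E=|P|$ forces $E=0$, under suitable decay, was shown by Beig--Chru\'sciel \cite{BC} in dimension three and by Huang--Lee \cite{HL} without a spin assumption; see \cite{HH} for the general equality case. The corresponding results for the Bondi mass go back to \cite{SY82,HP,AH}. All of them use the dominant energy condition on an entire spacelike hypersurface.

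These theorems fail in two basic situations. With a compact direction at infinity, there are smooth \emph{vacuum} data of arbitrarily negative energy \cite{BP,BH}, modeled on Witten's bubble of nothing \cite{W82}. Scalar fields whose potentials take negative values satisfy the null energy condition, and they can also have negative energy \cite{CDL,HHM}. The evolution of negative energy bubbles has been examined in symmetry, at the initial moment by Corley--Jacobson \cite{CJ} and numerically in \cite{SS,SL}, with differing conclusions about naked singularities. For scalar fields, the completeness of null infinity is discussed in \cite{HHM,D}. Theorems~\ref{t:main} and~\ref{t:sharp} give one conclusion that is common to all these models. They play the role that Glassey's theorem \cite{Gl} plays for the nonlinear Schr\"odinger equation. They do not describe how null infinity ends: it may be reached by an expanding bubble, or by a singularity.

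The closest precedent is the argument of Penrose--Sorkin--Woolgar \cite{PSW}, which relates the sign of the ADM mass to the focusing of light. It was developed by Chru\'sciel--Galloway \cite{CG}, Chru\'sciel \cite{C}, and Cameron \cite{Ca} for spacetimes that are asymptotically Schwarzschild at all times. These works construct a line from the infinite past to the infinite future, and so they need asymptotic control in both time directions. They give no bound on a lifespan, and they do not apply to the mass that remains after radiation has escaped.

Here is the idea of the proof. Suppose that null infinity reaches the retarded time $U$, and consider the past of the point of null infinity at time $U$ in a direction $\omega$. In Minkowski space, this set meets $\cC$ in the region bounded by a flat paraboloid, which we call a horosphere. In general, it agrees with that region near the generator $\omega$, up to a small error. Its boundary cannot be touched from outside by a surface of negative null expansion. On the other hand, we show that the total null expansion of a large horosphere tends to a positive multiple of $E-P\cdot\omega$. If this number is negative, the horospheres can be deformed into barriers of negative expansion, and one of them must touch.

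The touching argument is the one behind Hawking's area theorem and Galloway's null maximum principle \cite{G}. Deriving barriers from negative mass is an idea of Schoen--Yau \cite{SY79}; see also \cite{EHLS}. For Theorem~\ref{t:equality}, we differentiate the family of barriers and argue as in \cite{SY81,GS} with the positive mass theorem in dimension $n-1$.

Section~\ref{s:prelim} sets up the notation. Section~\ref{s:causal} proves that barriers bound the lifespan, and Section~\ref{s:horo} constructs them. Theorems~\ref{t:main} and~\ref{t:sharp} are proved in Section~\ref{s:main}, and Theorem~\ref{t:equality} in Section~\ref{s:equality}. The appendices contain a formula for null expansions and the proof of Corollary~\ref{c:vacuum}.

\section{Preliminaries}\label{s:prelim}

We put $m=n-1\ge2$ and write $\omega_m$ for the volume of the unit sphere $(S^m,\sigma)\subset\R^n$. Let $(X,g_X)$ be a closed Riemannian manifold, possibly a point. The spacetime $(N,g)$ is smooth and time-oriented, has dimension $n+1+\dim X$, and has Einstein tensor $G$. The \emph{null energy condition} means that $\Ric(k,k)\ge0$ for all null vectors $k$.

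\begin{definition}
A \emph{cone} is a properly embedded, achronal, null hypersurface $\cC\subset N$ with a chart $(r,x,z)\in[r_0,\infty)\times S^m\times X$ in which $\partial_r$ is a future-directed null generator. A \emph{section} is a graph $\{r=f(x)\}$ over an open subset of $S^m$. Its \emph{inner expansion} is its null expansion along a future null normal transverse to $\cC$.
\end{definition}

Let $\eta=-du^2-2\,du\,dr+r^2\sigma+g_X$. We measure tensors with $du^2+dr^2+r^2\sigma+g_X$.

\begin{definition}\label{d:zone}
A \emph{wave zone of duration $U$} for $\cC$ is a proper embedding of
\[
\cW=[0,U]\times[R,\infty)\times S^m\times X
\]
into $N$, with coordinates $(u,r,x,z)$, which restricts on $\{u=0\}$ to the chart of $\cC$ and satisfies:
\begin{enumerate}
\item[(W1)] $g(\partial_r,\cdot)$ is a multiple of $du$;
\item[(W2)] $|g-\eta|\le Cr^{-\beta}$ and $|\partial_ug|\le C$, for some $C$ and some $\beta>\frac{n-2}2$.
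\end{enumerate}
The \emph{lifespan} $T(\cC)\in[0,\infty]$ is the supremum of the durations of wave zones for $\cC$.
\end{definition}

Condition (W1) says that the level sets of $u$ are null and are generated by $\partial_r$. The constants $R$ and $C$ may depend on $U$ in any way, and we increase $R$ whenever it is convenient. If $n=3$ and $\cC$ ends on a cut of a smooth null infinity that is future complete in the sense of \cite{GH}, then Newman--Unti coordinates \cite{NU} give wave zones of every duration, with $\beta=1$. Definition~\ref{d:zone} asks for much less than a smooth conformal extension.

\subsection*{The geometry of a cone}
Suppose for now that $X$ is a point and that $r$ is an affine parameter. Put $L=\partial_r$. On the spheres $\{r=\text{const}\}$, let $\gamma$ be the induced metric, let $\Lb$ be the null normal with $g(L,\Lb)=-2$, and let $\chi,\chib$ be the second fundamental forms along $L,\Lb$. The torsion $\zeta$ is defined by $\nabla_ZL=\chi(Z)+\zeta(Z)L$ for $Z$ tangent to the spheres. We use two of the null constraint equations (see \cite{CCM}, where other normalizations are used):
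\begin{align}
\partial_r\zeta+(\tr\chi)\zeta&=d\tr\chi-\Div_\gamma\chi+\Ric(L,\cdot),\label{e:c1}\\
\partial_r\tr\chib+\tr\chi\tr\chib&=-R_\gamma+2\Div_\gamma\zeta+2|\zeta|_\gamma^2+G(L,\Lb).\label{e:c2}
\end{align}
The section $\{r=f\}$ has inner expansion and torsion
\begin{equation}\label{e:graph}
\tr\chib_f=\tr\chib+2\Delta_ff+4\zeta(\nabla f)-|\nabla f|^2\tr\chi,\qquad \zeta_f=\zeta-\chi(\nabla f,\cdot).
\end{equation}
Here $\Delta_f$ and $\nabla$ refer to its induced metric, and its normal $\Lb_f$ satisfies $g(L,\Lb_f)=-2$; see Appendix~\ref{a:graph}. If $L$ is multiplied by a function $\varphi(x)>0$, then the quantities $(\tr\chi,\tr\chib,\zeta)$ of a given section become $(\varphi\tr\chi,\varphi^{-1}\tr\chib,\zeta+d\log\varphi)$. These formulas hold for every affine parameter.

For an $r$-dependent tensor on $S^m$, the notation $O(r^{-j})$ means that the tensor and all its derivatives with respect to $r\partial_r$ and $\nabla^\sigma$ have $\sigma$-norm at most a constant times $r^{-j}$. Fix
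\[
\tfrac{m-1}2<q<m-1<p<m,\qquad p\le2q.
\]

\begin{definition}\label{d:AF}
Write $\gamma=r^2(\sigma+h)$ and $\tr\chib=-\frac mr+a$. The cone is \emph{asymptotically flat} if
\[
h,\ \zeta,\ ra=O(r^{-q}),\qquad r\tr\chi-m=O(r^{-p}),
\]
and $G(L,L)$, $G(L,\Lb)$, and $r^{-1}G(L,\cdot)|_{TS^m}$ are $O(r^{-2-p})$. Its \emph{Bondi energy-momentum} is
\begin{equation}\label{e:bondi}
(E,P)=\frac1{2m\omega_m}\lim_{r\to\infty}\int_{S^m}(1,x)\,r^ma\,d\sigma.
\end{equation}
The cone \emph{has an asymptotic expansion} if $(h,\zeta,ra)$ is a finite sum of terms $r^{-j}(h_j,\zeta_j,a_j)$, with $q\le j\le m-1$ and smooth coefficients on $S^m$, plus a remainder $O(r^{-p})$. The \emph{dominant energy condition holds along $\cC$} if $G(L,Z)\ge0$ for all future causal vectors $Z$ at points of $\cC$.
\end{definition}

The existence of the limit \eqref{e:bondi} is part of Proposition~\ref{p:flux}. For $n=3$, this is the usual description of the Bondi energy as a limit of Hawking energies \cite{CP,MS}. The metric \eqref{e:schw} has $a=2mMr^{-m}$, so that $(E,P)=(M,0)$. Since $\partial_r\log\det(\sigma+h)=2(\tr\chi-\frac mr)$, every asymptotically flat cone satisfies
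\begin{equation}\label{e:trace}
\tr_\sigma h=O(r^{-p}).
\end{equation}

\begin{definition}\label{d:KK}
Let $X=\mathbb T^k$ be a flat torus. Suppose that, on one side of $\cC$, the metric is invariant under the translations of $X$. There we write
\[
g=e^{-2\phi/m}\,\bar g+H_{ab}(dz^a+\mathcal A^a)(dz^b+\mathcal A^b),\qquad e^{2\phi}=\det H/\det g_X.
\]
We call $\cC$ \emph{asymptotically flat} if $\cC/X$ is an asymptotically flat cone for the reduced metric $\bar g$. The other notions in Definition~\ref{d:AF} then also refer to $\bar g$.
\end{definition}

No invariance is assumed elsewhere in $N$, or in a wave zone.

\begin{remark}\label{r:KK}
The $g$-area of $\Sigma\times X$ is a constant times the $\bar g$-area of $\Sigma$, and the null normals of $\Sigma\times X$ are the horizontal lifts of those of $\Sigma$. By the first variation of area, the two inner expansions have the same sign.
\end{remark}

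\subsection*{Horospheres}
Fix $\omega\in S^m$ and put $V=1-x\cdot\omega$. Let $y\in\R^m$ be the stereographic coordinate on $S^m\setminus\{\omega\}$, and let $\jy=(1+|y|^2)^{1/2}$. Then $V=2\jy^{-2}$ and $\sigma=V^2|dy|^2$. We define
\[
s=rV\quad\text{on }\cC.
\]
The level sets $\{s=\text{const}>0\}$ are the \emph{horospheres}. In Minkowski space, they are the intersections of $\cC$ with the null hyperplanes $\{t-rx\cdot\omega=s\}$.

\section{Causal structure of a wave zone}\label{s:causal}

In this section $(N,g)$ is globally hyperbolic, $\cC$ is any cone, and $\cW$ is a wave zone of duration $U$. For large $R$, the vector $\partial_u$ is future timelike and $\partial_r$ is future null. Let
\[
\Gamma=\{u=U,\ x=\omega\}\subset\cW.
\]

Write a tangent vector as $k=\dot u\,\partial_u+\dot r\,\partial_r+k^\perp$. Put $\dot t=\dot u+\dot r$ and $Q(k)=\dot u^2+|\dot u\dot r|+|k^\perp|^2$. By (W1), neither $g-\eta$ nor $\partial_ug$ pairs $\partial_r$ with anything but $\partial_u$. Hence
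\begin{equation}\label{e:Q}
|(g-\eta)(k,k)|\le Cr^{-\beta}Q(k),\qquad |\partial_ug(k,k)|\le CQ(k).
\end{equation}
Let $k$ be future causal for $g$ or for $\eta$. Then $\dot u\ge0$, with strict inequality if $k$ is timelike. For large $R$, \eqref{e:Q} gives $|k^\perp|^2-\dot u^2-2\dot u\dot r\le\frac15Q(k)$. It follows that $\dot r\ge-\frac23\dot u$, and then that
\begin{equation}\label{e:causal}
|k|\le C\dot t,\qquad Q(k)\le C\dot u\dot t.
\end{equation}

\begin{lemma}\label{l:compare}
There is a constant $C_1$ such that the following hold in $\cW\cap\{r^\beta\ge C_1/\epsilon\}$ for all $0<\epsilon<1$.
\begin{enumerate}
\item The function $\Phi_\epsilon=(1+\epsilon)u+rV$ is nondecreasing along future causal curves.
\item Every point of $\cC$ with $0<x\cdot\omega<1$ and $(1+\epsilon)s<U$ lies in $I^-(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi$ be the map that multiplies $u$ by $1+\epsilon$. Then
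\begin{equation}\label{e:stretch}
\eta(\Psi_*k,\Psi_*k)=\eta(k,k)-2\epsilon\dot u\dot t-\epsilon^2\dot u^2.
\end{equation}
If $k$ is future $g$-causal, then \eqref{e:Q} and \eqref{e:causal} bound this by $(Cr^{-\beta}-2\epsilon)\dot u\dot t\le0$. So $\Psi_*k$ is future $\eta$-causal. The function $u+rV=t-rx\cdot\omega$ is nondecreasing in such directions, which proves (1).

For (2), let the point be $(0,r_1,x_1,z)$. Join it, with $z$ fixed, by a Minkowski null segment to the point over $r_2\omega\in\R^n$. For large $r_2$ we have $\dot r>0$ and $\dot u>0$ along the segment. The final value of $u$ is $r_1+|r_2\omega-r_1x_1|-r_2$, which tends to $s$ as $r_2\to\infty$. For large $r_2$, the image of the segment under $\Psi$ therefore stays in $\{u<U\}$. It is $g$-timelike by \eqref{e:Q}--\eqref{e:stretch}. We continue it along $\partial_u$ to $\Gamma$.
\end{proof}

\begin{lemma}\label{l:confine}
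For each $0<\epsilon<1$, there is a compact set $D_\epsilon\subset N$ such that every future timelike curve from $\cC$ to $\Gamma$ lies in
\[
D_\epsilon\cup\big(\cW\cap\{\Phi_\epsilon\le(1+\epsilon)U\}\big).
\]
\end{lemma}

\begin{proof}
Choose $r_\epsilon>R$ with $r_\epsilon^\beta\ge C_1/\epsilon$, and let $K=(\cC\cup\cW)\cap\{r\le r_\epsilon\}$. The set $D_\epsilon=J^+(K)\cap J^-(K)$ is compact by global hyperbolicity. Note that $\cC\subset J^+(K)$.

Follow the curve backward from $\Gamma$. Since $\cW$ is closed and $u$ decreases, the curve stays in $\cW\cap\{r>r_\epsilon\}$ until it meets $K$ or $\{u=0\}$. Up to that moment, $\Phi_\epsilon\le(1+\epsilon)U$ by Lemma~\ref{l:compare}. If it meets $K$, the remaining part lies in $D_\epsilon$. If it meets $\{u=0\}$, it has arrived at its initial point, because $\cC$ is achronal.
\end{proof}

\begin{lemma}\label{l:complete}
A future null geodesic $c$ in $\cW$ along which $r\to\infty$ is future complete.
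\end{lemma}

\begin{proof}
For large $R$, the quantity $e=-g(c',\partial_u)$ is comparable to $\dot t$, by (W2) and \eqref{e:causal}. The geodesic equation gives $|e'|=\frac12|\partial_ug(c',c')|\le C\dot u\,e$. Since $u$ is monotone and bounded, $e$ is bounded. Hence $\dot r$ is bounded, and the affine parameter tends to infinity.
\end{proof}

The next proposition is the only place where the null energy condition enters.

\begin{proposition}[Barrier criterion]\label{p:barrier}
Assume the null energy condition, and let $U>0$. Suppose that, for every $S>U$, there is a continuous family of smooth functions $w_\tau$ on $\R^m$, $\tau\in[U,S]$, with the following properties.
\begin{enumerate}
\item[(B1)] The sections $\Sigma_\tau=\{s=w_\tau(y)\}$ lie in the interior of $\cC$ and have negative inner expansion.
\item[(B2)] $w_\tau\ge\tau/2$, and $w_\tau\to\tau$ as $|y|\to\infty$, uniformly in $\tau$.
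\item[(B3)] $\liminf_{|y|\to\infty}|y|^{m-3/2}(U-w_U)>0$.
\end{enumerate}
Then $\cC$ has no wave zone of duration $U$.
\end{proposition}

\begin{proof}
Suppose that it has one. Let $F$ be the closure of $\cC\cap I^-(\Gamma)$. Lemma~\ref{l:confine} gives
\begin{equation}\label{e:limsup}
\limsup_{F,\ r\to\infty}s\le U.
\end{equation}
In particular $s$ is bounded on $F$, and we choose $S>U$ with $s<S/2$ on $F$.

\emph{Step 1: One of the barriers touches $F$.}
Apply Lemma~\ref{l:compare}(2) with $\epsilon=C_1r^{-\beta}$, and recall that $r=s\jy^2/2$. For a suitable constant $C_2$, we find that $F$ contains the points with $s=U-C_2|y|^{-2\beta}$ and $|y|$ large. Since $2\beta>m-1$, condition (B3) shows that $F$ contains a point where $s>w_U$. Thus
\[
\tau_*=\sup\{\tau\in[U,S]:\ s\ge w_\tau\text{ at some point of }F\cap\{x\ne\omega\}\}
\]
is greater than $U$. Take $\tau_i\to\tau_*$ and points of $F$ at which $s\ge w_{\tau_i}$. If $|y|\to\infty$ along a subsequence, then (B2) gives $r\to\infty$ and $\liminf s\ge\tau_*>U$, contrary to \eqref{e:limsup}. So a subsequence converges to a point $o\in F$ at which $s\ge w_{\tau_*}$. Because $w_S\ge S/2$, we have $\tau_*<S$. Letting $\tau\downarrow\tau_*$, we obtain $s\le w_{\tau_*}$ on $F\cap\{x\ne\omega\}$.

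Therefore $o\in\Sigma:=\Sigma_{\tau_*}$. Moreover,
\begin{equation}\label{e:disjoint}
\Sigma\cap I^-(\Gamma)=\emptyset,
\end{equation}
for otherwise the open set $I^-(\Gamma)$ would contain points of $\cC$ with $s>w_{\tau_*}$.

\emph{Step 2: A complete ray starts at the point of contact.}
Take $o_i\in\cC\cap I^-(\Gamma)$ with $o_i\to o$. As $\Gamma$ is ruled by future null curves, we can join $o_i$ to $\Gamma$ by timelike curves whose endpoints have $r\to\infty$. By the limit curve theorem \cite{BEE}, a subsequence converges to a future inextendible causal curve $c$ that starts at $o$ and lies in the closure of $I^-(\Gamma)$.

If $c$ met the open set $I^+(\Sigma)$, then so would $I^-(\Gamma)$, contrary to \eqref{e:disjoint}. Hence $c$ is a null geodesic normal to $\Sigma$ with no focal point \cite[Theorem 10.51]{ON}. It eventually leaves every compact set. By Lemma~\ref{l:confine}, it eventually lies in $\cW\cap\{\Phi_{1/2}\le\frac32U\}$, and $r\to\infty$ along it. It is therefore future complete, by Lemma~\ref{l:complete}. It is not the generator of $\cC$ through $o$, along which $\Phi_{1/2}=rV\to\infty$.

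So $c$ is a complete null geodesic along which $\Sigma$ has negative initial expansion. The Raychaudhuri equation and the null energy condition produce a focal point on $c$, which is a contradiction.
\end{proof}

\section{Horospheres and the Bondi energy-momentum}\label{s:horo}

In this section $X$ is a point and $\cC$ is asymptotically flat. We use $(s,y)$ as coordinates on $\cC\cap\{x\neq\omega\}$. The function $s$ is again an affine parameter, with generator $\partial_s=L/V$. Let $s^2(\delta+\hat h)$, $\hat\chi$, $\hat\zeta$, and $\Theta$ be the induced metric, the second fundamental form, the torsion, and the inner expansion of the horospheres with respect to this generator.

Write $\cO(j,l)$ for a quantity whose $y$-components satisfy $|(s\partial_s)^i\partial_y^I(\cdot)|\le C_{i,I}\,s^{-j}\jy^{-l-|I|}$ for all $i$ and $I$. Since $r=s\jy^2/2$, a function that is $O(r^{-j})$ is $\cO(j,2j)$.

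Let $Y=\nabla^\sigma V$, so that $\nabla^\sigma Y=(1-V)\,\mathrm{Id}$ and $|Y|^2\le2V$. The horosphere is the graph of $f=s/V$. By \eqref{e:graph},
\begin{equation}\label{e:hatzeta}
\hat h=V^{-2}h,\qquad \hat\zeta=\zeta+\frac fV\,dV\circ\Big(\chi-\frac1r\mathrm{Id}\Big),\qquad \Theta=V\tr\chib_f.
\end{equation}
In Minkowski space we have $\tr\chib_f=-\frac mr+\frac{2m}s-\frac{m|y|^2}r=0$. Expanding \eqref{e:graph} about this case and using \eqref{e:trace}, we obtain
\begin{equation}\label{e:Theta}
\Theta=V\Big[a+\frac4{f^2}\zeta(\nabla f)-\frac2{f^m}\Div\big(f^{m-2}h\nabla f\big)+\frac m{f^3}h(\nabla f,\nabla f)\Big]+\cO(1+p,2+2p).
\end{equation}
Here $h,\zeta,a$ are evaluated at $r=f$, and the derivatives are taken with respect to $\sigma$. In particular,
\begin{equation}\label{e:symbols}
\hat h=\cO(q,2q),\quad \hat\zeta=\cO(q,1+2q),\quad s\Theta=\cO(q,2+2q),\quad s\tr\hat\chi-m=\cO(p,2p).
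\end{equation}
As $2+2q>m+1$, the function $\Theta$ is integrable on each horosphere.

\begin{proposition}\label{p:flux}
The limit \eqref{e:bondi} exists, and
\[
s^m\int_{\R^m}\Theta(s,y)\,dy=2m\omega_m(E-P\cdot\omega)+O(s^{m-1-p}).
\]
\end{proposition}

\begin{proof}
All operators in this proof refer to $\sigma$. We have $\chi=\frac1r\mathrm{Id}+\frac12\partial_rh+O(r^{-1-2q})$ and $r^2R_\gamma=m(m-1)+\Div\Div h+O(r^{-p})$. So \eqref{e:c1} and \eqref{e:c2} become
\begin{align}
\partial_r(r^m\zeta)&=-\tfrac12r^m\partial_r\Div h+O(r^{m-1-p}),\label{e:l1}\\
\partial_r(r^ma)&=r^{m-2}(2\Div\zeta-\Div\Div h)+O(r^{m-2-p}).\label{e:l2}
\end{align}
Define a function and a vector field on $S^m$ by
\begin{align*}
A&=Vr^ma-2r^{m-1}\zeta(Y)-r^{m-1}(\Div h)(Y),\\
B&=r^{m-2}\big(V\Div h+(m-2)hY-2V\zeta\big).
\end{align*}
By \eqref{e:l1} and \eqref{e:l2},
\[
\partial_rA=r^{m-2}\big(2\Div(V\zeta)-V\Div\Div h-(m-1)(\Div h)(Y)\big)+O(r^{m-2-p}).
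\]
Since $\Div(hY)=(\Div h)(Y)+O(r^{-p})$, this says that $\partial_rA+\Div B=O(r^{m-2-p})$.

For a Lipschitz function $f$ on $S^m$, put $I[f]=\int_{S^m}(A-B\cdot\nabla f)|_{r=f}\,d\sigma$. The first variation of $I$ has density $\partial_rA+\Div B$. Hence
\begin{equation}\label{e:stokes}
|I[f_1]-I[f_2]|\le C\big(\min(\inf f_1,\inf f_2)\big)^{m-1-p}.
\end{equation}
In particular, $I[\rho]$ converges as the constant $\rho$ tends to infinity. We have $\int(\Div h)(Y)\,d\sigma=O(r^{-p})$, with derivatives, and so \eqref{e:l1} gives $\int\zeta(Y)\,d\sigma=O(r^{-p})$. Thus only the first term of $A$ contributes to the limit. The functions $V$, for varying $\omega$, span $1,x^1,\dots,x^n$. So \eqref{e:bondi} exists, and $I[\rho]\to2m\omega_m(E-P\cdot\omega)$.

Now let $f=s/V$, so that $\nabla f=-fY/V$. On its graph,
\begin{equation}\label{e:density}
A-B\cdot\nabla f=Vf^ma-4f^{m-1}\zeta(Y)+(m-2)f^{m-1}\frac{h(Y,Y)}V.
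\end{equation}
This is bounded by $Cf^{m-1-q}$, which is integrable near $\omega$ because $2q>m-2$. Apply \eqref{e:stokes} to $\rho$ and $\min(f,\rho)$, and let $\rho\to\infty$. The cap $\{f\ge\rho\}$ has area $O(\rho^{-m/2})$, so it contributes $O(\rho^{m/2-1-q})\to0$. Hence the integral of \eqref{e:density} over $S^m$ is $2m\omega_m(E-P\cdot\omega)+O(s^{m-1-p})$.

Finally, multiply \eqref{e:Theta} by $s^m\,dy=f^m\,d\sigma$ and integrate. The divergence term is
\[
-2s\int f^{-1}\Div\big(f^{m-2}h\nabla f\big)\,d\sigma=-2s\int f^{m-4}h(\nabla f,\nabla f)\,d\sigma,
\]
since the boundary term at distance $\vartheta$ from $\omega$ is $O(\vartheta^{2q-m+2})$. Collecting terms, we obtain the integral of \eqref{e:density}, with an error $O(s^{m-1-p})$.
\end{proof}

We next redistribute the expansion so that it has one sign. Fix $\alpha\in(0,1)$. For $0<\kappa<1$, consider the weighted H\"older spaces
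\[
\cX_\kappa=C^{2,\alpha}_{2-m-\kappa}(\R^m),\qquad \cY_\kappa=C^{0,\alpha}_{-m-\kappa}(\R^m),
\]
where the subscript is the allowed rate of growth. The Newtonian potential and the Schauder estimates show that the Euclidean Laplacian $\Delta$ maps $\cX_\kappa$ isomorphically onto the functions in $\cY_\kappa$ with integral zero. This includes the case $m=2$. Put $\psi=\jy^{-m-1/2}$, and note that
\begin{equation}\label{e:psi}
\Delta\jy^{3/2-m}=c_m\psi+O(\jy^{-m-5/2}),\qquad c_m=\tfrac12\big(m-\tfrac32\big)>0.
\end{equation}
Let $\Theta_w$ be the inner expansion of $\{s=w(y)\}$, normalized with respect to $\partial_s$.

\begin{proposition}\label{p:family}
For $\tau\ge\tau_0$, with $\tau_0$ depending only on $\cC$, there are smooth functions $w_\tau=\tau e^{v_\tau}$ and numbers $\mu(\tau)$, depending smoothly on $\tau$, such that:
\begin{enumerate}
\item $\|v_\tau\|_{\cX_{1/2}}+\|\tau\partial_\tau v_\tau\|_{\cX_{1/2}}\le C\tau^{-q}$;
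\item $\Theta_{w_\tau}=\tau^{-m}\mu(\tau)\psi$;
\item $\mu(\tau)\int\psi\,dy\to2m\omega_m(E-P\cdot\omega)$ as $\tau\to\infty$;
\item $|y|^{m-3/2}v_\tau(y)\to\tau^{1-m}\mu(\tau)/(2c_m)$ as $|y|\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=\tau e^v$, and apply \eqref{e:graph} with the affine parameter $s$. The induced metric is $w^2(\delta+\hat h(w,y))$, and we find
\begin{equation}\label{e:operator}
w\Theta_w=2\Delta v+\tau\Theta(\tau,\cdot)+\cN_\tau(v).
\end{equation}
Here $\cN_\tau(v)$ is the sum of $(m-2)|\nabla v|^2$, the difference $w\Theta(w,\cdot)-\tau\Theta(\tau,\cdot)$, and terms of the form
\[
\cO(q,2q)\,\partial^2v,\qquad \cO(q,1+2q)\,\partial v,\qquad \cO(q,2q)\,\partial v\,\partial v,
\]
whose coefficients are evaluated at $s=w$. By \eqref{e:symbols}, the norm of $\tau\Theta(\tau,\cdot)$ in $\cY_{3/4}$ is $O(\tau^{-q})$. Also, $\cN_\tau$ is a smooth map from the unit ball of $\cX_{1/2}$ to $\cY_{3/4}$, and
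\begin{equation}\label{e:N}
\|\cN_\tau(v)\|+\|\tau\partial_\tau\cN_\tau(v)\|\le C(\tau^{-q}+\|v\|)\|v\|,\qquad \|D\cN_\tau(v)\|\le C(\tau^{-q}+\|v\|).
\end{equation}

With $\nu=\tau^{1-m}\mu$, property (2) is the equation
\begin{equation}\label{e:solve}
2\Delta v-\nu\psi=-\tau\Theta(\tau,\cdot)-\cN_\tau(v)+\nu(e^v-1)\psi.
\end{equation}
The left side is an isomorphism $\cX_{1/2}\times\R\to\cY_{1/2}$. For large $\tau$, the contraction principle gives a unique small solution, with $\|v\|+|\nu|\le C\tau^{-q}$. It depends smoothly on $\tau$ by the implicit function theorem, and differentiating \eqref{e:solve} completes the proof of (1). Elliptic regularity makes $v$ and $\partial_\tau v$ smooth in $y$.

Integrating \eqref{e:solve} gives $\nu\int\psi=\tau\int\Theta+O(\tau^{-2q})$. Since $2q>m-1$, property (3) follows from Proposition~\ref{p:flux}.

The right side of \eqref{e:solve} lies in $\cY_{3/4}$. By \eqref{e:psi}, so does the Laplacian of $v-\frac\nu{2c_m}\jy^{3/2-m}$. This function lies in $\cX_{1/2}$, so its Laplacian has integral zero. It therefore belongs to $\cX_{3/4}$, which proves (4).
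\end{proof}

\section{Main argument}\label{s:main}

\begin{lemma}\label{l:lifespan}
Let $(N,g)$ and $\cC$ be as in Theorem~\ref{t:main}, and let $\mu$ be given by Proposition~\ref{p:family}, applied to $\cC/X$. If $\tau_1$ is sufficiently large and $\mu(\tau)<0$ for all $\tau\ge\tau_1$, then $T(\cC)\le\tau_1$.
\end{lemma}

\begin{proof}
Let $U\ge\tau_1$. Properties (2), (1), and (4) of Proposition~\ref{p:family} give (B1), (B2), and (B3), respectively. When $X$ is a torus, we also use Remark~\ref{r:KK}. By Proposition~\ref{p:barrier}, there is no wave zone of duration $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $E<|P|$, we can choose $\omega$ with $E-P\cdot\omega<0$. By Proposition~\ref{p:family}(3), we have $\mu(\tau)<0$ for all large $\tau$. The function $\mu$ is determined by $\cC$, so Lemma~\ref{l:lifespan} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
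The factor $X$ does not contribute to the expansions. We have $h=0$, $\zeta=0$, $\tr\chi=\frac mr$, and $a=2mMr^{-m}$. So for $w=\tau e^v$, formula \eqref{e:graph} reads
\[
w\Theta_w=2\Delta v+(m-2)|\nabla v|^2+2mMw^{1-m}V^{m+1}.
\]
Let $2r_0<U<S$, and take $v=-\epsilon\jy^{3/2-m}$. By \eqref{e:psi}, the first two terms add up to $-2\epsilon c_m\psi+O(\epsilon\jy^{-m-1})$. This is negative outside a compact set that does not depend on $\epsilon\in(0,1)$. The last term is negative everywhere. On that compact set it dominates, uniformly in $\tau\in[U,S]$, once $\epsilon$ is small. For small $\epsilon$, we also have $r=w/V\ge e^{-\epsilon}U/2>r_0$. Thus (B1)--(B3) hold, and $T(\cC)\le2r_0$.

For optimality, let $X$ be a point. Put $r_*(r)=\int_0^r(1-2M\rho^{2-n})^{-1}d\rho$ and $t=u+r_*$. For $0<t_0<2r_*(r_0)$, let $N=\{|t-t_0|<r_*\}$, with the metric \eqref{e:schw}. This is the domain of dependence of $\{t=t_0\}$, so it is a globally hyperbolic vacuum spacetime. It contains $\cC$, and it contains wave zones of every duration less than $t_0$. Since $r_*(r_0)\to r_0$ as $M\to0$, the constant $2$ is optimal.
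\end{proof}

\section{The case of equality}\label{s:equality}

We need the following consequence of the Riemannian positive mass theorem. The argument is that of \cite{SY81}.

\begin{lemma}\label{l:rigid}
Let $\gamma$ be a smooth metric and $Z$ a smooth one-form on $\R^m$, with $\gamma-\delta\in C^{2,\alpha}_{3/2-m}$ and $Z\in C^1_{1/2-m}$. If $R_\gamma\ge2\Div_\gamma Z+2|Z|_\gamma^2$, then $\gamma$ is flat and $Z=0$.
\end{lemma}

\begin{proof}
If $m=2$, then $\int R_\gamma=0$ by the Gauss--Bonnet formula, and $\int\Div_\gamma Z=0$. Hence $Z=0$ and $R_\gamma=0$.

Let $m\ge3$ and $b=\frac{4(m-1)}{m-2}$. The decay rate exceeds $m-2$, so the ADM mass of $\gamma$ is zero. For bounded $\phi$ with $\nabla\phi\in L^2$, integration by parts gives
\begin{equation}\label{e:coercive}
\int\big(b|\nabla\phi|^2+R_\gamma\phi^2\big)\ge\int\big((b-2)|\nabla\phi|^2+2|d\phi-\phi Z|^2\big).
\end{equation}
Hence $-b\Delta_\gamma\phi+R_\gamma\phi=0$ has a positive solution $\phi=1+A_0|y|^{2-m}+o(|y|^{2-m})$. For this solution, the left side of \eqref{e:coercive} equals $-b(m-2)\omega_{m-1}A_0$. The metric $\phi^{4/(m-2)}\gamma$ is scalar flat and has mass $2A_0$. Since $\R^m$ is spin, this mass is nonnegative, and it vanishes only for a flat metric \cite{W81,B}. Therefore $A_0=0$, $\phi=1$, $Z=0$, and $\gamma$ is flat.
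\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equality}]
Take $\omega=P/|P|$, so that $\mu(\tau)\to0$. By Lemma~\ref{l:lifespan}, it suffices to prove that $\mu(\tau)<0$ for all large $\tau$. This concerns only $\cC/X$, so we may assume that $X$ is a point.

\emph{Step 1: The function $\mu$ is almost monotone.}
Let $\gamma_\tau$ be the induced metric of $\Sigma_\tau=\{s=w_\tau\}$, and put
\[
\varphi=\partial_\tau w_\tau=e^{v_\tau}(1+\tau\partial_\tau v_\tau)>0.
\]
The torsion of the generator $\varphi\,\partial_s$ on $\Sigma_\tau$ is
\begin{equation}\label{e:Z}
Z=\hat\zeta-\hat\chi(\nabla w_\tau,\cdot)+d\log\varphi.
\end{equation}
The function $(s-w_\tau)/\varphi$ is an affine parameter, and its level sets agree with the family $\Sigma_{\tau'}$ to first order at $\tau'=\tau$. Applying \eqref{e:c2} to it, we obtain
\[
\varphi^{-1}\partial_\tau\Theta_{w_\tau}+(\tr\hat\chi)\Theta_{w_\tau}=-R_{\gamma_\tau}+2\Div Z+2|Z|^2+\mathcal G,
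\]
where $\mathcal G$ is the value of $G$ on the two null normals. The dominant energy condition gives $\mathcal G\ge0$. By Proposition~\ref{p:family}(2),
\begin{equation}\label{e:stability}
R_{\gamma_\tau}-2\Div Z-2|Z|^2=\mathcal G-\tau^{-m}\frac\psi\varphi\,(\mu'+\lambda\mu),\qquad \lambda=\varphi\tr\hat\chi-\frac m\tau.
\end{equation}
By \eqref{e:symbols} and Proposition~\ref{p:family}(1), there is $K>0$ with $|\lambda|\le K\tau^{-1-q}$. The same estimates show that $\tau^{-2}\gamma_\tau$ and $Z$ have the decay required in Lemma~\ref{l:rigid}.

Suppose that $\mu'\le-2K\tau^{-1-q}|\mu|$ at some $\tau$. Then the right side of \eqref{e:stability} is nonnegative, so it vanishes by Lemma~\ref{l:rigid}. This forces $\mu=\mu'=0$ at $\tau$. Consequently,
\[
\mu'\ge-2K\tau^{-1-q}|\mu|\qquad\text{for all large }\tau.
\]
The coefficient is integrable and $\mu\to0$, so $\mu$ cannot be positive at any large $\tau$. If it vanishes once, then it vanishes from there on. So either $\mu<0$ for all large $\tau$, as desired, or $\mu=0$ for all large $\tau$. In the second case, \eqref{e:stability} and Lemma~\ref{l:rigid} show that
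\begin{equation}\label{e:flat}
\Theta_{w_\tau}=0,\qquad Z=0,\qquad \gamma_\tau\text{ is flat}.
\end{equation}

\emph{Step 2: Conditions \eqref{e:flat} imply $E=0$.}
Suppose that $E\ne0$. Then some term in the expansion of $(h,\zeta,ra)$ is nonzero. Let $r^{-j}(h_j,\zeta_j,a_j)$ be the one with the smallest exponent. We have $j<p\le2j$, so the remainders and all quadratic terms are of lower order, and $\tr_\sigma h_j=0$. By \eqref{e:hatzeta} and \eqref{e:Theta}, the quantities $\hat h$, $\hat\zeta$, and $s\Theta$ have leading terms $s^{-j}\hat h_j(y)$, $s^{-j}\hat\zeta_j(y)$, and $s^{-j}\Theta_j(y)$. The estimates \eqref{e:N} now hold with $j$ in place of $q$. Equation \eqref{e:solve} with $\nu=0$, and its $\tau$-derivative, give
\[
\tau^jv_\tau\to v_j,\qquad \tau^{j+1}\partial_\tau v_\tau\to-jv_j\quad\text{in }\cX_{1/2},\qquad 2\Delta v_j=-\Theta_j.
\]
The leading terms of $Z=0$, and of \eqref{e:c1} for the parameter $s$, are
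\begin{equation}\label{e:leading}
\hat\zeta_j=j\,dv_j,\qquad (m-j)\hat\zeta_j=\tfrac j2\Div\hat h_j,
\end{equation}
where the operators are Euclidean. Thus $\Div\hat h_j=2(m-j)\,dv_j$. Since $\gamma_\tau$ is flat, the tensor $\hat h_j+2v_j\delta$ has zero linearized curvature. Its linearized scalar curvature is
\[
\Div\Div\hat h_j-2(m-1)\Delta v_j=2(1-j)\Delta v_j.
\]

Suppose that $j\ne1$. Then $v_j$ is harmonic and decays, so $v_j=0$. Hence $\Theta_j=0$, $\hat\zeta_j=0$, and $\Div\hat h_j=0$. The linearized Ricci tensor reduces to $-\frac12\Delta\hat h_j$, so $\hat h_j=0$ as well. Now \eqref{e:hatzeta} and \eqref{e:Theta} give $h_j=0$, $\zeta_j=0$, and $a_j=0$, in that order. This is a contradiction.

Suppose that $j=1$. Since $j>\frac{m-1}2$, we have $m=2$. Equation \eqref{e:l1} gives $\zeta_1=\frac12\Div_\sigma h_1$. With this substitution, the last three terms in the bracket in \eqref{e:Theta} are, to leading order,
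\[
-\frac{2(\Div_\sigma h_1)(Y)}{r^2V},\qquad \frac2{r^2}\Div_\sigma\Big(\frac{h_1Y}V\Big),\qquad \frac{2h_1(Y,Y)}{r^2V^2}.
\]
They cancel, so $\Theta_1=V^3a_1$. From \eqref{e:hatzeta} we have $\hat\zeta_1=\frac12(V\Div_\sigma h_1-h_1Y)$, whose Euclidean divergence is $\frac12V^3\Div_\sigma\Div_\sigma h_1$. By \eqref{e:leading}, this divergence equals $\Delta v_1=-\frac12V^3a_1$. Therefore $a_1=-\Div_\sigma\Div_\sigma h_1$, and $E=0$ by \eqref{e:bondi}. This is again a contradiction.

As $E>0$ by hypothesis, the first alternative of Step 1 holds.
\end{proof}

Corollary~\ref{c:pmt} follows at once from Theorems~\ref{t:main} and~\ref{t:equality}.

\appendix

\section{The expansion of a section}\label{a:graph}

We derive \eqref{e:graph}. The section $\{r=f\}$ has tangent vectors $Y_A=\partial_A+f_AL$ and null normal $\Lb_f=\Lb+2\nabla f+|\nabla f|^2L$, where $\nabla f=\gamma^{AB}f_B\partial_A$. We have
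\[
\nabla_LL=0,\qquad \nabla_AL=\nabla_L\partial_A=\chi_A^C\partial_C+\zeta_AL,\qquad \nabla_A\partial_B=\Gamma_{AB}^C\partial_C+\tfrac12\chi_{AB}\Lb+\tfrac12\chib_{AB}L,
\]
where $\Gamma^C_{AB}$ are the Christoffel symbols of $\gamma$ at fixed $r$. The second identity gives the formula for $\zeta_f$. Together, the three identities give
\[
-g(\Lb_f,\nabla_{Y_A}Y_B)=\chib_{AB}+2f_{AB}+2(f_A\zeta_B+f_B\zeta_A)-2f_C\big(\Gamma^C_{AB}+f_A\chi^C_B+f_B\chi^C_A\big)+|\nabla f|^2\chi_{AB}.
\]
The induced metric $\gamma(f(x),x)$ has Christoffel symbols $\Gamma_{AB}^C+f_A\chi_B^C+f_B\chi_A^C-f^C\chi_{AB}$. So, in terms of its Hessian, the right side is
\[
\chib+2\,\mathrm{Hess}f+2(df\otimes\zeta+\zeta\otimes df)-|\nabla f|^2\chi.
\]
Taking the trace proves \eqref{e:graph}.

\section{Proof of Corollary~\ref{c:vacuum}}

We adapt the construction of Brill--Horowitz \cite{BH} to obtain an exact product at infinity. Let $b$ be a nondecreasing function on $[1,\infty)$, smooth on $(1,\infty)$, with $b=\sqrt{r-1}$ near $r=1$ and $b=1$ for $r\ge3$. The metric $F^{-1}dr^2+r^2\sigma+b^2dz^2$ is scalar flat if and only if
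\[
\Big(\frac mr+\frac{b'}b\Big)F'+\Big(\frac{m(m-1)}{r^2}+\frac{2b''}b+\frac{2mb'}{rb}\Big)F=\frac{m(m-1)}{r^2}.
\]
Put $F=(r-1)H$. The singular terms cancel, and $H$ satisfies a first order linear equation on $[1,\infty)$ with smooth coefficients. Its leading coefficient and its right side are positive. So for each $c>0$, the solution with $H(1)=c$ is positive. If $z$ has period $4\pi/\sqrt c$, the metric extends smoothly over $r=1$, to a complete metric on $\R^2\times S^m$.

For $r\ge3$, we have $F=1-2Mr^{1-m}$ for a constant $M$. As $c\to\infty$, we have $F(3)\to\infty$, so $M<0$ for large $c$. With zero second fundamental form, these are the required vacuum data.

Now take any vacuum data with such an end, and a radius $r_0$ in the interior of that end. By uniqueness for the Cauchy problem, the metric has the form \eqref{e:schw} on the domain of dependence of the end. The outgoing cone from $\{r=r_0\}$ is the future Cauchy horizon of $\{r\ge r_0\}$, so it is closed and achronal. Theorem~\ref{t:sharp} applies. \qed

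\end{document}
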